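\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Gc}{\Gamma_{\mathrm c}}
\newcommand{\Lc}{L^2_{\mathrm c}(\Omega)}
\newcommand{\Xin}{X^{\mathrm{in}}}
\newcommand{\Xfin}{X^{\mathrm{fin}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ev}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
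\DeclareMathOperator{\curl}{curl}

\title{Approximate controllability of MHD with coupled Navier slip conditions: a short proof by retracing the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Rissel and Wang on the small-time global approximate controllability of incompressible magnetohydrodynamic (MHD) flows under coupled Navier slip-with-friction conditions. The fluid is moved by a fast flow which goes out and then retraces its path. By symmetry, the mass of the resulting boundary layer returns to zero, so the layer needs no control of its own. It is given by one heat kernel formula. Impulses applied at the turning point produce increments that span the state space. The proof also removes the auxiliary force from the induction equation and the restriction on three-dimensional initial data.
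\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a smoothly bounded domain with boundary $\Gamma$ and outer normal $n$. Controls act on a nonempty, relatively open set $\Gc\subset\Gamma$. Given $\nu_1,\nu_2,\mu>0$, the velocity $u$ and the magnetic field $B$ satisfy
\begin{equation}\label{eq:mhd}
\begin{cases}
\partial_tu-\nu_1\Delta u+(u\cdot\nabla)u-\mu(B\cdot\nabla)B+\nabla p=0&\text{in }\Omega\times(0,T),\\
\partial_tB-\nu_2\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u+\nabla q=0&\text{in }\Omega\times(0,T),\\
\dv u=\dv B=0&\text{in }\Omega\times(0,T),\\
u(0)=u_0,\quad B(0)=B_0&\text{in }\Omega.
\end{cases}
\end{equation}
The physical induction equation has $q=0$.

\paragraph{The boundary conditions.}
Nothing is prescribed on $\Gc$, where the traces of the solution serve as controls. On $\Gamma\setminus\Gc$ we impose
\begin{equation}\label{eq:bc}
\begin{aligned}
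u\cdot n&=0,&(\curl u)\times n&=2[M_1u+L_1B]_{\tan},\\
B\cdot n&=0,&(\curl B)\times n&=2[M_2u+L_2B]_{\tan}.
\end{aligned}
\end{equation}
Here $M_i,L_i$ are smooth matrix fields and $[\cdot]_{\tan}$ is the tangential part. We write $(\nabla f)_{jk}=\partial_kf_j$, and in both dimensions $(\curl f)\times n$ means $(\nabla f-\nabla f^\top)n$. The state space $\Lc$ consists of the divergence-free $L^2$ fields that are tangent to $\Gamma\setminus\Gc$. This is meant in the usual weak sense: $\int_\Omega f\cdot\nabla\vartheta=0$ for all $\vartheta\in H^1(\Omega)$ vanishing on $\Gc$.

\subsection{Main results}

Solutions are defined in Section~\ref{sec:weak}. A \emph{weak controlled trajectory}, in the sense of Rissel and Wang \cite{RW}, is a weak solution obtained by restricting a Leray--Hopf solution from a larger domain $\E$. This notion presupposes that the initial state is \emph{extendable} to $\E$ (Section~\ref{sec:ext}).

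\begin{thrm}\label{thm:planar}
Let $\Omega\subset\R^2$ be simply connected, $\Gc$ connected, and $M_2=L_2=0$. For all $T,\delta>0$ and $u_0,B_0,u_1,B_1\in\Lc$, the problem \eqref{eq:mhd}--\eqref{eq:bc} with $q=0$ has a weak solution
\[
(u,B)\in\big[C_w([0,T];\Lc)\cap L^2(0,T;H^1(\Omega))\big]^2
\]
such that
\[
\|u(T)-u_1\|_{L^2(\Omega)}+\|B(T)-B_1\|_{L^2(\Omega)}<\delta .
\]
It is a weak controlled trajectory whenever $u_0$ and $B_0$ are extendable.
\end{thrm}

\begin{thrm}\label{thm:general}
Let $N\in\{2,3\}$, and let $\Omega$, $\Gc$, $M_i$, $L_i$ be arbitrary. Then the conclusions of Theorem~\ref{thm:planar} hold if the term $\nabla q$ is allowed.
\end{thrm}

\begin{rmrk}
Theorem~\ref{thm:planar} is \cite[Theorem 1.2]{RW}. Theorem~\ref{thm:general} contains \cite[Theorem 1.5]{RW}. There, the induction equation carries an extra force $\zeta$ in $\Omega$ when $M_2\neq0$, three-dimensional data lie in a special class $\mathbf S$, and $\Gc$ meets every component of $\Gamma$. None of this is needed here.
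\end{rmrk}

\begin{rmrk}
In \cite{RW}, all initial states are treated as extendable. Some are not, and from these no weak controlled trajectory can start (Remark~\ref{rem:cusp}). The last sentence of Theorem~\ref{thm:planar} is therefore the most that can hold. Such states enter only in Appendix~\ref{app}, which steers them to extendable ones in an arbitrarily short time.
\end{rmrk}

Both theorems follow from a result on interior controls. Let $H$ be the space of divergence-free $L^2$ fields on $\E$ that are tangent to $\partial\E$. Let $H_*$ be the orthogonal complement in $H$ of its curl-free elements. If $\E$ is simply connected, then $H_*=H$.

\begin{thrm}\label{thm:interior}
Let $\E\subset\R^N$ be a smoothly bounded domain and $\omega\Subset\E$ a ball. Consider \eqref{eq:mhd} in $\E$, with right-hand sides $\xi$ and $\eta$ in the first two equations and with \eqref{eq:bc} on all of $\partial\E$. For all $T,\delta>0$ and $u_0,B_0,u_1,B_1\in H$, there are $\xi,\eta\in C_c^\infty(\omega\times(0,T))$ and a Leray--Hopf solution with
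\[
\|u(T)-u_1\|_{L^2(\E)}+\|B(T)-B_1\|_{L^2(\E)}<\delta.
\]
If $B_0,B_1\in H_*$, one can take $\dv\eta=0$.
\end{thrm}

\subsection{Related literature and organization of the article}

The proof in \cite{RW} builds on the work of Coron, Marbach and Sueur \cite{CMS} on the Navier--Stokes equations. A fast flow, as in Coron's return method \cite{Coron92,CoronNS}, flushes the data out of $\Omega$. The boundary layer it creates is expanded as in Iftimie and Sueur \cite{IS}. Further controls then cancel several moments of this layer, following Marbach's well-prepared dissipation method \cite{Marbach}. The same scheme underlies the later works \cite{Liao,LSZ} on MHD and the recent work \cite{TY} on chemotaxis--fluid systems. For ideal MHD, see \cite{KO,RisselIdeal}.

We keep the fast flow, the form of the boundary layer equation, the principle that a vanishing moment speeds up decay, and the relative energy estimate from \cite{CMS,IS,RW}. Other ingredients also have precedents.
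\begin{itemize}
\item Controls that are odd in time occur in the original return method \cite{Coron92}. A time-reversed copy of the flow is used in \cite[Section 3.4.3]{RW} to make the reversed flow flush as well.
\item On the torus, flows that carry patches of fluid into the control region and back are used by Nersesyan and Rissel \cite{NR} and by Rissel \cite{RisselB}.
\item The duality argument in Lemma~\ref{lem:trans} is of the kind used by Coron \cite{CoronEuler} and Glass \cite{Glass}.
\item Working with a closed semigroup of attainable increments is the saturation idea of geometric control; see \cite{AS,GHM}.
\item Reducing a boundary layer equation to the heat equation by a change of clock along particle paths is a classical device.
\end{itemize}

The observation that we have not found in the literature is that \emph{retracing the flow cancels the mass of the boundary layer, and that this one moment suffices}. It makes the boundary layer controls, the weighted Sobolev estimates and the $\e$-dependent elliptic correctors of \cite{RW} unnecessary. A Hahn--Banach argument replaces the flushing constructions. The regularization lemma is not needed either, because our stability constant does not depend on the state. No result of \cite{RW}, and no controllability theorem, is used.

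\paragraph{Organization of this article.}
Section~\ref{sec:prelim} fixes the notions of solution and proves a stability estimate. Section~\ref{sec:main} proves Theorem~\ref{thm:interior}. Theorems~\ref{thm:planar} and~\ref{thm:general} are deduced in Section~\ref{sec:concl}. Appendix~\ref{app} treats initial states without an extension.

\section{Preliminaries}\label{sec:prelim}

Replacing $B$ by $\sqrt\mu B$ changes only the friction matrices, so we assume $\mu=1$. We write $X=(X_1,X_2)=(u,B)$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\E)$, and $P$ is the orthogonal projection onto $H$. The kernel of $P$ consists of the gradients of $H^1$ functions, $P$ preserves $C^\infty(\overline\E)$, and smooth fields are dense in $H$; see \cite[Chapter I]{Temam}. Put $\HH=H\times H$ and $\WW=\HH\cap H^1$.

\subsection{Domain and data extensions}\label{sec:ext}

For Theorems~\ref{thm:planar} and~\ref{thm:general}, let $\E\supset\Omega$ be a smoothly bounded domain with $\Gamma\setminus\Gc\subset\partial\E$ and $\Gc\subset\E$. One obtains such a domain by pushing $\Gamma$ outward by a small smooth amount that vanishes exactly on $\Gamma\setminus\Gc$. (Any extension allowed in \cite{RW} can be enlarged in the same way, with the data continued by zero.) In the setting of Theorem~\ref{thm:planar}, $\E$ is taken simply connected, as in \cite{RW}. The friction matrices are extended smoothly, by zero if they vanish.

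A field on $\Omega$ is \emph{extendable} if it is the restriction of some $f\in L^2(\E)$ that is tangent to $\partial\E$ and has $\dv f\in C_c^\infty(\E\setminus\overline\Omega)$. Then $f-Pf$ is a smooth gradient, by regularity for the Neumann problem.

\begin{lmm}\label{lem:dense}
The extendable fields form a dense subspace of $\Lc$. If $\Gc$ is connected, each of them is the restriction of an element of $H$.
\end{lmm}

\begin{proof}
A function in $H^1(\Omega)$ vanishing on $\Gc$ extends by zero to $H^1(\E)$. Hence extendable fields lie in $\Lc$.

Let $w\in\Lc$ be orthogonal to all of them, and continue $w$ by zero. Then $w\perp H$, so $w=\nabla\vartheta$ with $\vartheta\in H^1(\E)$. Every $\sigma\in C_c^\infty(\E\setminus\overline\Omega)$ of mean zero is the divergence of a smooth tangent field, so $(\vartheta,\sigma)=0$. Thus $\vartheta$ is constant on $\E\setminus\overline\Omega$, say zero. It then vanishes on $\Gc$, and $\|w\|^2=\int_\Omega w\cdot\nabla\vartheta=0$.

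If $\Gc$ is connected, so is $\E\setminus\overline\Omega$. Then each such $\sigma$ is the divergence of a field in $C_c^\infty(\E\setminus\overline\Omega)$, which can be subtracted from the extension.
\end{proof}

\begin{rmrk}\label{rem:cusp}
Suppose that near the origin $\Omega=\{x_2<0\}\subset\R^2$, $\Gc=\{x_1>0,\ x_2=0\}$, and $u_0=(0,\max\{x_1,0\})$. Every smooth extension is locally $\E=\{x_2<\phi(x_1)\}$, with $\phi$ vanishing to infinite order at $0$. An extension of $u_0$ would carry the flux $x_1^2/2$ through the segment $\{x_1\}\times(0,\phi(x_1))$. Its squared $L^2$ norm would be at least $\int_{0}x_1^4/(4\phi(x_1))\dd x_1=\infty$. So \cite[Lemma 2.2]{RW} cannot hold for all of $\Lc$.
\end{rmrk}

\subsection{Weak controlled trajectories}\label{sec:weak}

Define the matrix field $\K$ on $\partial\E$ by $(\K X)_i=2\nu_i[M_iX_1+L_iX_2]_{\tan}$, and extend it smoothly to $\overline\E$. Set
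\begin{gather*}
a(X,\Theta)=\sum_{i=1}^2\nu_i(\curl X_i,\curl\Theta_i)-\int_{\partial\E}\K X\cdot\Theta,\qquad b(X,X',\Theta)=(\NN(X,X'),\Theta),\\
\NN(X,X')=\big((X_1\cdot\nabla)X_1'-(X_2\cdot\nabla)X_2',\ (X_1\cdot\nabla)X_2'-(X_2\cdot\nabla)X_1'\big).
\end{gather*}
For $X\in\WW$, integration by parts gives $b(X,X',\Theta)=-b(X,\Theta,X')$. For $\Theta\in\WW$ one has the standard inequalities
\begin{equation}\label{eq:garding}
\|\Theta\|_{L^2(\partial\E)}^2\le C\|\Theta\|\,\|\Theta\|_{H^1},\qquad a(\Theta,\Theta)\ge c_0\|\Theta\|_{H^1}^2-C\|\Theta\|^2,\quad c_0>0.
\end{equation}
The second follows from the first and $\|f\|_{H^1}\le C(\|\curl f\|+\|f\|)$ for $f\in H\cap H^1$; see \cite[Appendix I]{Temam}. For smooth $Z$ and $\Theta\in\WW$, Green's formula reads
\begin{equation}\label{eq:green}
a(Z,\Theta)=\sum_{i=1}^2\Big(-\nu_i(\Delta Z_i,\Theta_i)+\int_{\partial\E}\big(\nu_i(\nabla Z_i-\nabla Z_i^\top)n-(\K Z)_i\big)\cdot\Theta_i\Big).
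\end{equation}

Let $f=(\xi,\eta)$ and $Z=(Z_1,Z_2)$ be smooth on $\overline\E\times[0,T]$, with $Z$ tangent to $\partial\E$. We call $X$ a \emph{Leray--Hopf solution} with force $f$ and divergence $\dv Z$ if $r=X-Z$ lies in $C_w([0,T];\HH)\cap L^2(0,T;\WW)$,
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}(X,\Theta)+a(X,\Theta)+b(X,X,\Theta)=(f,\Theta)\qquad\text{for all }\Theta\in\WW,
\end{equation}
and, for $t'=0$ as well as almost every $t'>0$, and all $t\ge t'$,
\begin{equation}\label{eq:energy}
\tfrac12\|r(t)\|^2+\int_{t'}^t\big((\partial_tZ-f,r)+a(X,r)+b(X,X,r)\big)\le\tfrac12\|r(t')\|^2 .
\end{equation}
The integrand is integrable because $b(r,r,r)=0$ for almost every time. The divergence is zero unless stated otherwise.

The definition depends on $Z$ only through $\dv Z$. Indeed, if $Z$ is replaced by $Z+D$ with $D$ smooth and $\WW$-valued, the change in \eqref{eq:energy} is exactly the identity \eqref{eq:weak} tested with $D$. The energy inequalities of \cite[Section 2.4]{RW} are the cases where $Z$ is zero, or a Stokes flow (smooth for $t>0$). By \eqref{eq:garding}, the usual Galerkin method \cite[Chapter III]{Temam} applied to $r$ gives a solution for every $X(0)\in Z(0)+\HH$. Solutions on adjacent time intervals can be concatenated.

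A \emph{weak controlled trajectory} is the restriction to $\Omega$ of a Leray--Hopf solution whose force and divergence are supported away from $\overline\Omega$. For Theorem~\ref{thm:planar} one requires, as in \cite{RW}, that $\dv Z=0$ and $\eta(t)\in H$.

A \emph{weak solution} in $\Omega$ is a pair in the class of Theorem~\ref{thm:planar} that satisfies \eqref{eq:weak}, posed on $\Omega$ with $f=0$, for the test fields vanishing on $\Gc$. Every weak controlled trajectory is one, since these test fields extend by zero. We say that $q=0$ if the induction equation holds in distributions without a gradient term.

The next lemma is a weak--strong stability estimate. Its constant depends only on $\E$, $\nu_i$, $\K$ and $T$.

\begin{lmm}\label{lem:stab}
Let $\tau\le T$. Let $f$, $Z$, $U$ be smooth on $\overline\E\times[0,\tau]$, with $Z$ and $U$ tangent to $\partial\E$. Assume that for all $\Theta\in\WW$ and $t\in(0,\tau]$,
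\begin{equation}\label{eq:res}
\big|(\partial_tZ-f,\Theta)+a(Z,\Theta)+b(Z,Z,\Theta)\big|\le A\big(t^{-3/4}\|\Theta\|+t^{-1/2}\|\Theta\|_{L^2(\partial\E)}\big).
\end{equation}
Put $I=\int_0^\tau(\|\nabla U\|_{L^\infty}+\|Z-U\|_{L^\infty}^2)\dd t$. Then every Leray--Hopf solution with force $f$ and divergence $\dv Z$ satisfies
\[
\|X(\tau)-Z(\tau)\|\le Ce^{CI}\big(\|X(0)-Z(0)\|+A\tau^{1/8}\big).
\]
\end{lmm}

\begin{proof}
The integrand of \eqref{eq:energy} is the sum of $a(r,r)$, of $b(r,Z,r)+b(Z,r,r)$, and of the expression in \eqref{eq:res} with $\Theta=r$. Split $Z=U+(Z-U)$. Integrating by parts in $b(U,r,r)$ and $b(r,Z-U,r)$ gives
\[
|b(r,Z,r)|+|b(Z,r,r)|\le C\|\nabla U\|_{L^\infty}\|r\|^2+C\|Z-U\|_{L^\infty}\|r\|\,\|r\|_{H^1}.
\]
By \eqref{eq:garding}, the right-hand side of \eqref{eq:res} is at most
\[
2A^2t^{-3/4}+t^{-3/4}\|r\|^2+Ct^{-1/4}\|r\|\,\|r\|_{H^1}.
\]
Young's inequality and \eqref{eq:garding} absorb the factors $\|r\|_{H^1}$. This leaves, for $t_1\le\tau$,
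\[
\|r(t_1)\|^2\le\|r(0)\|^2+CA^2\tau^{1/4}+C\int_0^{t_1}\big(t^{-3/4}+\|\nabla U\|_{L^\infty}+\|Z-U\|_{L^\infty}^2\big)\|r\|^2\dd t .
\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Brief description of the strategy}

During a time $\e$, a velocity of size $1/\e$ brings a part of the fluid into $\omega$, where it receives an impulse, and then takes it back along the same path. The state returns to its old value plus an increment. The friction at the wall is linear in the fast velocity, so what it deposits on the way out is removed on the way back. The boundary layer that remains has zero mass, and it is small in $L^2$ at time $\sqrt\e$. Finally, sums of increments approximate every state.

\section{Approximate controllability by interior forces}\label{sec:main}

Throughout this section, $\E$ and $\omega$ are as in Theorem~\ref{thm:interior}.

\subsection{A return method trajectory}

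A \emph{round trip} is a field $Y(s)=Ph(s)$, $s\ge0$, where $h\in C_c^\infty(\omega\times(0,1))$ vanishes near $s=\frac12$ and satisfies $h(1-s)=-h(s)$ on $[0,1]$. The words \emph{odd} and \emph{even} will refer to the reflection $s\mapsto1-s$ of $[0,1]$. Since $Y-h$ is a gradient, the fields
\[
J:=\nabla Y-\nabla Y^\top=\nabla h-\nabla h^\top\qquad\text{and}\qquad\Delta Y=\dv J
\]
are compactly supported in $\omega\times(0,1)$.

The flow $\Phi_s$ of $Y$ consists of volume-preserving diffeomorphisms of $\overline\E$. As $Y$ is odd, $\Phi_s$ is even. In particular, $\Phi_s$ is the identity for $s\ge1$. We call $\Phi_{1/2}$ the \emph{turning map}.

\begin{lmm}\label{lem:trans}
Every $x_0\in\E$ is sent into $\omega$ by the turning map of some round trip.
\end{lmm}

\begin{proof}
Every finite composition of flows of fields $Ph$, with $h\in C_c^\infty(\omega)$, is a turning map: run the flows one after another during $(0,\frac12)$. These compositions form a group. We show that the vectors $Ph(x_0)$ span $\R^N$ for each $x_0\in\E$. By the inverse function theorem, the orbits of the group are then open, so the connected set $\E$ is a single orbit.

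Let $e\in\R^N$ be orthogonal to all $Ph(x_0)$. Choose a ball $\omega'\subset\omega$ and a ball $D\Subset\E$ centered at $x_0$, with disjoint closures. Let $\chi\in C_c^\infty(D)$ be radial with integral one. For $h\in C_c^\infty(\omega')$, the field $Ph$ is divergence- and curl-free in $D$, hence harmonic there. The mean value property gives
\[
0=e\cdot Ph(x_0)=(\chi e,Ph)=(P(\chi e),h).
\]
So $P(\chi e)=0$ in $\omega'$. Being harmonic in the connected set $\E\setminus\overline D$, it vanishes there too. Write $\chi e=P(\chi e)+\nabla\theta$. The first term is divergence-free with compact support, and $\theta$ is constant outside $D$. Both terms thus have integral zero, and $e=0$.
\end{proof}

Fix a round trip. The velocity will be transported as a one-form and the magnetic field as a vector field:
\begin{align*}
\LL_1f&=\partial_sf+(Y\cdot\nabla)f+(\nabla Y)^\top f,&\TT_1(s)f&=\big((\nabla\Phi_s)^{-\top}f\big)\circ\Phi_s^{-1},\\
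\LL_2f&=\partial_sf+(Y\cdot\nabla)f-(\nabla Y)f,&\TT_2(s)f&=\big((\nabla\Phi_s)f\big)\circ\Phi_s^{-1}.
\end{align*}
The operators $\TT_i$ are even, and the chain rule gives
\begin{equation}\label{eq:transport}
\LL_i(\TT_if)=\TT_i\partial_sf,\qquad\TT_1\nabla\theta=\nabla(\theta\circ\Phi_s^{-1}),\qquad\TT_1f\cdot\TT_2g=(f\cdot g)\circ\Phi_s^{-1}.
\end{equation}
Hence $\LL_1$ and $\TT_1^{\pm1}$ map gradients to gradients, $(\TT_1f,\TT_2g)=(f,g)$, and $\TT_2^{\pm1}$ preserve $H$.

\subsection{Boundary layers}

Let $d\in C^\infty(\overline\E)$ be positive in $\E$ and equal to the distance to $\partial\E$ on a closed collar $\mathcal V$ of $\partial\E$. Put $\rho(s,x)=d(\Phi_s^{-1}(x))$. Then $\rho$ is even and comparable to $d$, and
\[
(\partial_s+Y\cdot\nabla)\rho=0,\qquad\nabla\rho=\TT_1\nabla d,\qquad n=-\nabla\rho/|\nabla\rho|\ \text{ on }\partial\E.
\]
On $\Phi_s(\mathcal V)$ we have $\nabla\rho\ne0$. There, let $\Pi$ be the orthogonal projection onto $(\nabla\rho)^\perp$.

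A \emph{profile} is a smooth function of $(s,x,z)\in[0,\infty)\times\overline\E\times[0,\infty)$ which vanishes for $x\notin\Phi_s(\mathcal V)$ and which, together with each of its derivatives, is $O((1+s+z^2)^{-1})$. Since $\Phi_s$ is constant for $s\ge1$, multiplication by smooth functions of $Y$, $\rho$, $\Phi_s$ and their derivatives preserves profiles. The operators $\nabla$ and $\LL_i$ act on profiles at fixed $z$.

\begin{lmm}\label{lem:layer}
For $i=1,2$, there are a vector profile $F_i$, vanishing for small $s$, and a scalar profile $\lambda_i$ such that
\begin{enumerate}
\item[\rm(a)] $F_i\cdot\nabla\rho=0$ and $\LL_iF_i-\nu_i|\nabla\rho|^2\partial_z^2F_i=\lambda_i\nabla\rho$;
\item[\rm(b)] $-\nu_i|\nabla\rho|\,\partial_z^2F_i=(\K(Y,0))_i$ for $x\in\partial\E$ and $z=0$;
\item[\rm(c)] $F_i|_{z=0}$ is even and vanishes for $s\ge1$.
\end{enumerate}
\end{lmm}

The layer will be $\partial_zF_i$ to leading order, so (c) says that its mass returns to zero.

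\begin{proof}
\emph{Step 1. The mass.} Let $\chi$ be a smooth function equal to $1$ on $\partial\E$ and vanishing near $\overline\E\setminus\mathcal V$. Set
\[
g_i=|\nabla\rho|\,\Pi(\K(Y,0))_i,\qquad m_i(s)=-\chi\int_0^s\TT_i(s')^{-1}g_i(s')\dd s'.
\]
The integrand is odd, because it is linear in $Y$ with even coefficients. Hence $m_i$ is even and compactly supported in $s\in(0,1)$. By \eqref{eq:transport}, $m_2\cdot\nabla d=0$.

\emph{Step 2. A heat equation for each particle.} For $y\in\mathcal V$, define a clock by
\[
\kappa(s,y)=\nu_i\int_0^s|\nabla\rho|^2(s',\Phi_{s'}(y))\dd s'.
\]
Then $\partial_s\kappa$ is positive and equals $\nu_i$ for $s\ge1$. So $\kappa$ is comparable to $s$, and all its derivatives are bounded. Define $\widetilde m$ by $\widetilde m(\kappa(s,y),y)=m_i(s,y)$. It is smooth and compactly supported in $(0,\infty)$ in its first variable. Put
\[
G_i(s,y,z)=\int_0^\infty k(\kappa(s,y)-\sigma,z)\,\widetilde m(\sigma,y)\dd\sigma,\qquad
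k(\sigma,z)=\frac{z\,e^{-z^2/4\sigma}}{\sqrt{4\pi\sigma^3}}\,\mathbf 1_{\sigma>0}.
\]
This is the classical solution of the Dirichlet problem for the heat equation on a half-line, read at time $\kappa$. It is smooth up to $z=0$, vanishes for small $s$, and satisfies
\[
\partial_sG_i=(\partial_s\kappa)\,\partial_z^2G_i,\qquad G_i|_{z=0}=m_i .
\]
The kernel $k$ is smooth off the origin and homogeneous of degree $-2$ under $(\sigma,z)\mapsto(l^2\sigma,lz)$. So $k$ and each of its derivatives are $O((|\sigma|+z^2)^{-1})$ where $|\sigma|+z^2\ge1$. Since $\widetilde m$ has compact support, $G_i$ and each of its derivatives are $O((1+s+z^2)^{-1})$.

\emph{Step 3. Conclusion.} By \eqref{eq:transport}, the profile $\TT_iG_i$ solves
\[
\LL_i(\TT_iG_i)=\nu_i|\nabla\rho|^2\partial_z^2(\TT_iG_i).
\]
Set $F_i=\Pi\TT_iG_i=\TT_iG_i-\alpha_i\nabla\rho$, where $\alpha_i$ is a scalar profile. For $i=2$ we have $G_2\cdot\nabla d=0$, so $\alpha_2=0$. For $i=1$ we have $\LL_1(\alpha_1\nabla\rho)=(\partial_s\alpha_1+Y\cdot\nabla\alpha_1)\nabla\rho$. This proves (a).

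For $x\in\partial\E$ and $z=0$, we get $\nu_i|\nabla\rho|^2\partial_z^2F_i=\Pi\TT_i\partial_sm_i=-g_i$. This is (b), because $\K$ has tangential values on $\partial\E$. Finally, $F_i|_{z=0}=\Pi\TT_im_i$ gives (c).
\end{proof}

We now turn $F_i$ into a divergence-free field. Let $\e\in(0,1)$ and $t=\e s\in(0,1]$. For a profile $f$, write
\[
\ev{f}(s,x)=f\big(s,x,\rho(s,x)/\sqrt\e\big),\qquad\Upsilon=\frac1{\e+t+\rho^2}.
\]
From here on, constants in $O(\cdot)$ are independent of $\e$, $t$ and $x$. We have
\begin{equation}\label{eq:rules}
\ev f=O(\e\Upsilon),\qquad\partial_k\ev f=\ev{\partial_kf}+\e^{-1/2}\ev{\partial_zf}\,\partial_k\rho,\qquad\LL_i\ev f=\ev{\LL_if},
\end{equation}
the last because $\rho$ is transported by $Y$. Integrating in the normal direction for the last bound, we also find
\begin{equation}\label{eq:ups}
1=O(\Upsilon),\qquad\e\Upsilon\le1,\qquad\e^{1/2}\Upsilon\le t^{-1/2},\qquad\|\Upsilon\|=O(t^{-3/4}).
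\end{equation}

For a field $f$ supported in $\Phi_s(\mathcal V)$, define
\[
(\CC f)_j=\sum_k\partial_k\Big(\frac{f_j\,\partial_k\rho-f_k\,\partial_j\rho}{|\nabla\rho|^2}\Big).
\]
The matrix in parentheses is antisymmetric, so $\dv\CC f=0$. If $f=0$ on $\partial\E$, only the normal derivative of this matrix survives there, and antisymmetry gives $\CC f\cdot n=0$. Set
\[
v_i=\CC\ev{F_i},\qquad S_i=\CC(F_i|_{z=0}).
\]
Then $v_i-S_i\in H$. By (c), $S_i$ is even and vanishes for $s\ge1$. It does not depend on $\e$.

By \eqref{eq:rules} and $F_i\cdot\nabla\rho=0$, we have $v_i=\e^{-1/2}\ev{\partial_zF_i}+\ev{\CC F_i}$. Consequently,
\begin{equation}\label{eq:v}
v_i=O(\e^{1/2}\Upsilon),\qquad v_i\cdot\nabla\rho=O(\e\Upsilon),\qquad\nabla v_i=\e^{-1}\ev{\partial_z^2F_i}(\nabla\rho)^\top+O(\e^{1/2}\Upsilon).
\end{equation}
These bounds and (a), (b) yield
\begin{align}
(v_j\cdot\nabla)v_i&=O(\e\Upsilon^2)=O(\Upsilon),\label{eq:v1}\\
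\e^{-1}\LL_iv_i-\nu_i\Delta v_i&=\e^{-3/2}\ev{\partial_z(\LL_iF_i-\nu_i|\nabla\rho|^2\partial_z^2F_i)}+O(\Upsilon)\notag\\
&=\e^{-1}\nabla\ev{\lambda_i}+O(\Upsilon),\label{eq:v2}\\
\nu_i(\nabla v_i-\nabla v_i^\top)n&=\e^{-1}(\K(Y,0))_i+O(t^{-1/2})\qquad\text{on }\partial\E.\label{eq:v3}
\end{align}

\subsection{Asymptotic expansion and remainder estimate}

Call $g\in\HH$ \emph{attainable} if, for all $X^*\in\HH$ and $\delta>0$, there are $\varrho,\tau_0>0$ with the following property. For every $\tau\in(0,\tau_0)$ and every $\Xin\in\HH$ with $\|\Xin-X^*\|<\varrho$, some Leray--Hopf solution with force in $C_c^\infty(\omega\times(0,\tau))$ satisfies
\[
X(0)=\Xin,\qquad\|X(\tau)-X^*-g\|<\delta.
\]

\begin{prpstn}\label{prop:incr}
For every round trip and all fields $e_1,e_2\in C_c^\infty(\omega)$, the increment
\begin{equation}\label{eq:g}
g=\big(P\,\TT_1(\tfrac12)^{-1}Pe_1,\ P\,\TT_2(\tfrac12)^{-1}Pe_2\big)
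\end{equation}
is attainable, with $\eta(t)$ a multiple of $e_2$ at each time.
\end{prpstn}

\begin{proof}
\emph{Step 1. The outer field.} Let $\overline X\in\HH$ be smooth. Let $\beta(s)$ be smooth, with integral one, and supported in an interval around $\frac12$ on which $Y=0$. Define
\[
V_i(s)=-S_i(s)+P\,\TT_i(s)\Big(\overline X_i+\int_0^s\TT_i^{-1}P\big(\beta e_i+\LL_iS_i\big)\dd s'\Big).
\]
This field is smooth and independent of $\e$, and $V_i+S_i\in H$. For $i=1$ we have $P\LL_1P=P\LL_1$. For $i=2$ the outer projection has no effect, since $\TT_2^{\pm1}$ preserve $H$. In both cases, \eqref{eq:transport} shows that
\begin{equation}\label{eq:V}
\LL_iV_i-\beta e_i\ \text{ is a gradient}.
\end{equation}
Since $S_i$ is even, $\TT_i^{-1}P\LL_iS_i$ is odd and integrates to zero over $[0,1]$. Therefore
\[
V(0)=\overline X,\qquad V(s)=\overline X+g\quad\text{for }s\ge1.
\]

\emph{Step 2. The approximate solution and the controls.} Let $\tau\in(0,1)$ be small, and put $\e=\tau^2$. For $t\in[0,\tau]$, evaluate at $s=t/\e$ the fields
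\[
U=(\e^{-1}Y,0),\qquad Z=U+V+v,
\]
and the force $f=(\xi,\eta)$ given by
\[
\xi=\e^{-2}\partial_sh+\e^{-1}\big(JZ_1-\nu_1\Delta Y+\beta e_1\big),\qquad\eta=\e^{-1}\beta e_2.
\]
Then $f\in C_c^\infty(\omega\times(0,\tau))$. The field $Z=U+(V+S)+(v-S)$ is smooth and $\HH$-valued. By \eqref{eq:ups} and \eqref{eq:v},
\begin{equation}\label{eq:ends}
Z(0)=\overline X,\qquad\|Z(\tau)-\overline X-g\|=\|v(\tau/\e)\|=O(\e^{1/2}\tau^{-3/4})=O(\tau^{1/4}).
\end{equation}

\emph{Step 3. The residual.} For any vector $w$, we have $(w\cdot\nabla)Y=(\nabla Y)^\top w+Jw$. Moreover, $(\nabla Y)^\top Y$ and $\partial_s(Y-h)$ are gradients. With \eqref{eq:V}, this gives, modulo gradients,
\[
\partial_tZ_i-\nu_i\Delta Z_i+\NN_i(Z,Z)-f_i\equiv\big(\e^{-1}\LL_iv_i-\nu_i\Delta v_i\big)+\NN_i(V+v,V+v)-\nu_i\Delta V_i .
\]
The first term is a gradient plus $O(\Upsilon)$, by \eqref{eq:v2}. The others are $O(\Upsilon)$ by \eqref{eq:v1}, since $v$ and $\nabla v$ are $O(\Upsilon)$ and $V$ has bounded derivatives. So the interior residual is a gradient plus a field of $L^2$ norm $O(t^{-3/4})$.

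On $\partial\E$ we have $J=0$, and the leading term of \eqref{eq:v3} cancels $(\K U)_i$. Hence
\[
\nu_i(\nabla Z_i-\nabla Z_i^\top)n-(\K Z)_i=O(t^{-1/2}).
\]
By \eqref{eq:green}, the hypothesis \eqref{eq:res} holds with $A$ independent of $\tau$.

\emph{Step 4. Conclusion.} By \eqref{eq:v}, the quantity $I$ of Lemma~\ref{lem:stab} satisfies
\[
I\le\int_0^1\|\nabla Y\|_{L^\infty}\dd s+C_Y\int_0^\infty\frac{\e\dd t}{(\e+t)^2}+2\tau\sup|V|^2,
\]
where $C_Y$ does not depend on $\overline X$ or $\tau$. Once $\tau\sup|V|^2\le1$, the bound on $I$ is thus independent of $\overline X$ and $\tau$. If $\Xin$ and $\overline X$ lie within $\varrho$ of $X^*$, then Lemma~\ref{lem:stab} and \eqref{eq:ends} give
\[
\|X(\tau)-X^*-g\|\le C_Y'\,\varrho+C_{Y,e,\overline X}\,\tau^{1/8}
\]
for every Leray--Hopf solution with force $f$ starting from $\Xin$. Choose first $\varrho$, then $\overline X$, and then $\tau_0$.
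\end{proof}

\subsection{Controlling towards arbitrary states}

\begin{prpstn}\label{prop:all}
Every $g\in\HH$ is attainable. Every $g\in H\times H_*$ is attainable with $\dv\eta=0$.
\end{prpstn}

\begin{proof}
For either class of forces, the attainable increments clearly form a closed set. This set is stable under addition. Indeed, apply the definition to $g'$ at the state $X^*+g$, use the resulting radius as the accuracy for $g$ at $X^*$, and concatenate two solutions of duration $\tau/2$. The increments \eqref{eq:g} are linear in $(e_1,e_2)$, so their closed linear span is attainable.

Let $w\in\HH$ be orthogonal to all increments \eqref{eq:g} with $\dv e_2=0$. For each turning map $\Phi$, the duality between $\TT_1$ and $\TT_2$ gives
\[
(e_1,\TT_2(\tfrac12)w_1)=0,\qquad(e_2,\TT_1(\tfrac12)w_2)=0
\]
for all $e_1,e_2\in C_c^\infty(\omega)$ with $\dv e_2=0$. So $\TT_2(\frac12)w_1$ vanishes in $\omega$, and $\TT_1(\frac12)w_2$ is a gradient in $\omega$. That is, $w_1=0$ and $\curl w_2=0$ in $\Phi^{-1}(\omega)$. These open sets cover $\E$ by Lemma~\ref{lem:trans}. Hence $w\perp H\times H_*$, which proves the second claim.

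If $w$ is also orthogonal to the increments $(0,Pe_2)$, which come from $Y=0$ and arbitrary $e_2$, then $w_2=0$ in $\omega$. Since $w_2$ is harmonic, it vanishes in $\E$. This proves the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Put $\Xin=(u_0,B_0)$ and $\Xfin=(u_1,B_1)$. As $\Xfin$ is attainable, there are $\varrho>0$ and $\tau_2<T/2$ such that every state of norm less than $\varrho$ can be steered to within $\delta/2$ of $\Xfin$ in time $\tau_2$. By Lemma~\ref{lem:stab} with $Z=U=f=0$, free evolution for a time at most $T$ multiplies the norm by at most a constant $C$. As $-\Xin$ is attainable, $\Xin$ can be steered to a state of norm less than $\varrho/C$ in some time $\tau_1<T/2$. Perform this step, wait until time $T-\tau_2$, and then steer towards $\Xfin$. If $B_0,B_1\in H_*$, both increments are attainable with $\dv\eta=0$.
\end{proof}

\section{Conclusion of the main results}\label{sec:concl}

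Fix a ball $\omega\Subset\E\setminus\overline\Omega$. We may assume that the initial state is extendable. Otherwise, first apply Proposition~\ref{prop:app} on a short time interval. By Lemma~\ref{lem:dense}, we may also assume that the target is extendable.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By Lemma~\ref{lem:dense}, the four fields extend to elements of $H$. As $\E$ is simply connected, $H=H_*$. Theorem~\ref{thm:interior} gives a Leray--Hopf solution with $\dv\eta=0$, and its restriction to $\Omega$ is the required weak controlled trajectory.

To see that $q=0$, take $\Theta=(0,\nabla\vartheta)$ with $\vartheta\in C^\infty(\overline\E)$. Then $(X,\Theta)=(f,\Theta)=0$. Also $a(X,\Theta)=0$, because $M_2=L_2=0$. Finally,
\[
b(X,X,\Theta)=-(B,(\nabla^2\vartheta)u)+(u,(\nabla^2\vartheta)B)=0 .
\]
So \eqref{eq:weak} holds for $\Theta=(0,\Theta_2)$ with every smooth field $\Theta_2=P\Theta_2+\nabla\vartheta$. This is the induction equation without a gradient term.
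\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write the extended initial and target states as $X^0+\Lambda^0$ and $X^*+\Lambda^1$. Here $X^0,X^*\in\HH$, while $\Lambda^0,\Lambda^1$ are pairs of smooth tangent gradients with divergence supported in $\E\setminus\overline\Omega$. Let $\gamma\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$.

On $[0,T/2]$, take any Leray--Hopf solution with $f=0$ and divergence $(1-\gamma(2t/T))\dv\Lambda^0$. It ends in $\HH$.

For the last stage, take a smooth $\overline X\in\HH$ and put $Z=\overline X+\gamma(t/\tau)\Lambda^1$ on $[0,\tau]$, with $f=U=0$. Since $\partial_tZ$ is a gradient, \eqref{eq:res} holds with $A$ independent of $\tau$. Also $I\le1$ for small $\tau$. Choose $\varrho$ small, then $\overline X$ within $\varrho$ of $X^*$, and then $\tau<T/2$ small. By Lemma~\ref{lem:stab}, every state in $\HH$ within $\varrho$ of $X^*$ is then carried in time $\tau$ to within $\delta/2$ of $X^*+\Lambda^1$.

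Theorem~\ref{thm:interior} joins these two stages on $[T/2,T-\tau]$. The force and the divergence are smooth and supported away from $\overline\Omega$, so restriction to $\Omega$ gives the required weak controlled trajectory.
\end{proof}

\appendix
\section{Initial states without an extension}\label{app}

This appendix is needed only for states at which the notion of trajectory in \cite{RW} is undefined. All spaces and forms are now taken on $\Omega$. An element of $\HH$ is then extendable, by zero.

\begin{prpstn}\label{prop:app}
For all $\Xin\in\Lc^2$ and $t_0>0$, there is a weak solution in $\Omega$ with $X(0)=\Xin$ and $X(t_0)\in\HH$. Under the hypotheses of Theorem~\ref{thm:planar}, one can take $q=0$.
\end{prpstn}

\begin{proof}
We seek $X=\Lambda+r$, with $r$ taking values in $\HH$ and a given $\Lambda\in C([0,t_0];\Lc^2)$ such that $\Xin-\Lambda(0)\in\HH$ and $\Lambda(t_0)=0$.

\emph{The general case.} By Lemma~\ref{lem:dense}, $\Xin=\sum_kX^k$ with smooth $X^k\in\Lc^2$ and $\sum_k\|X^k\|<\infty$. With $\gamma$ as in Section~\ref{sec:concl}, put
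\[
\Lambda(t)=\sum_k\big(1-\gamma(t/t_k)\big)(X^k-PX^k).
\]
Let $t_k\le t_0$ tend to zero so fast that $\Lambda\in L^2(0,t_0;W^{1,\infty})$. Since $\Lambda(t)$ is a gradient, $(X,\Theta)=(r,\Theta)$ for $\Theta\in\WW$. Solve \eqref{eq:weak} with $f=0$ for $r$ by the Galerkin method. The energy bound follows from \eqref{eq:garding} and
\[
|a(\Lambda,r)|+|b(X,X,r)|\le C\|\Lambda\|_{W^{1,\infty}}(1+\|r\|)\|r\|_{H^1}+C\|\Lambda\|_{W^{1,\infty}}^2\|r\|.
\]

\emph{The planar case: the lift.} Let $\nabla^\perp=(\partial_2,-\partial_1)$. Each component of $\Xin$ is $\nabla^\perp$ of an $H^1$ function whose trace $g\in H^{1/2}(\Gamma)$ vanishes almost everywhere off $\Gc$. Near $\Gamma$, use the arc length $y$ and the distance $d$ as coordinates. Set
\[
\psi(t,y,d)=\chi(t+d^2)\int\phi(y')\,g\big(y-\sqrt{t+d^2}\,y'\big)\dd y'.
\]
Here $\chi$ equals $1$ near $0$ and has small support, and $\phi\in C_c^\infty(\R)$ has integral one and first moment zero. If $\Gamma\setminus\Gc$ is an arc, first split $g$ smoothly into two pieces, each vanishing near one end of $\Gc$. For each piece, take $\phi$ supported on the side of $0$ that shifts the piece into $\Gc$, and add the results. Then $\psi=0$ on $\Gamma\setminus\Gc$.

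On the Fourier mode of frequency $j$ in $y$, the integral acts by the multiplier $\widehat\phi(j\sqrt{t+d^2})$. Since $\widehat\phi{}'(0)=0$, the multipliers for $\partial_t$ and for the second derivatives in $(y,d)$ are $O\big(j^2(1+j^2(t+d^2))^{-2}\big)$. The square of this bound has integral $O(|j|)$ over $t,d>0$. Hence
\[
\psi\in L^2(0,t_0;H^2)\cap H^1(0,t_0;L^2)\subset C([0,t_0];H^1),
\]
and $\psi(0)$ has trace $g$. Doing this for both components gives $\Lambda=(\nabla^\perp\psi_1,\nabla^\perp\psi_2)$, which lies in $L^2(0,t_0;H^1)\cap L^4(\Omega\times(0,t_0))$.

\emph{The planar case: the equation.} For divergence-free $u$ and $B=\nabla^\perp\Psi$, one has $\NN_2(X,X)=\nabla^\perp(u\cdot\nabla\Psi)$. We solve, for all $\Theta\in\WW$,
\[
\frac{\mathrm d}{\mathrm dt}(r,\Theta)+\sum_{i=1}^2(\partial_t\psi_i,\curl\Theta_i)+a(X,\Theta)+(\NN_1(X,X),\Theta_1)+(u\cdot\nabla\Psi,\curl\Theta_2)=0,
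\]
where $\Psi-\psi_2\in H^1_0(\Omega)$ is the stream function of $r_2$. For $\Theta=r$, the terms cubic in $r$ add up to $b(r,r,r)=0$. The other nonlinear terms are bounded by a constant times
\[
\|\Lambda\|_{L^4}\big(\|\Lambda\|_{L^4}+\|r\|_{L^4}\big)\|r\|_{H^1}+\|\nabla\Lambda\|\big(\|\Lambda\|_{L^4}+\|r\|_{L^4}\big)\|r\|_{L^4}.
\]
Ladyzhenskaya's inequality $\|r\|_{L^4}^2\le C\|r\|\,\|r\|_{H^1}$ then gives the energy bound, and the Galerkin method applies.

The functions $\psi_i$ and $u\cdot\nabla\Psi$ vanish on $\Gamma\setminus\Gc$. So for $\Theta$ vanishing on $\Gc$, integration by parts turns the equation into \eqref{eq:weak}. Finally, take $\Theta_1=0$. Then $\curl\Theta_2$ ranges over all of $L^2(\Omega)$, and $M_2=L_2=0$ gives
\[
\partial_t\Psi+u\cdot\nabla\Psi=\nu_2\Delta\Psi.
\]
Applying $\nabla^\perp$ yields the induction equation with $q=0$.
\end{proof}

\begin{thebibliography}{99}

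\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005), 108--152.

\bibitem{Coron92} J.-M. Coron, Global asymptotic stabilization for controllable systems without drift, \emph{Math. Control Signals Systems} 5 (1992), 295--312.

\bibitem{CoronEuler} J.-M. Coron, On the controllability of 2-D incompressible perfect fluids, \emph{J. Math. Pures Appl.} 75 (1996), 155--188.

\bibitem{CoronNS} J.-M. Coron, On the controllability of the 2-D incompressible Navier--Stokes equations with the Navier slip boundary conditions, \emph{ESAIM Control Optim. Calc. Var.} 1 (1996), 35--75.

\bibitem{CMS} J.-M. Coron, F. Marbach and F. Sueur, Small-time global exact controllability of the Navier--Stokes equation with Navier slip-with-friction boundary conditions, \emph{J. Eur. Math. Soc.} 22 (2020), 1625--1673.

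\bibitem{Glass} O. Glass, Exact boundary controllability of 3-D Euler equation, \emph{ESAIM Control Optim. Calc. Var.} 5 (2000), 1--44.

\bibitem{GHM} N.~E. Glatt-Holtz, D.~P. Herzog and J.~C. Mattingly, Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations, \emph{Ann. PDE} 4 (2018).

\bibitem{IS} D. Iftimie and F. Sueur, Viscous boundary layers for the Navier--Stokes equations with the Navier slip conditions, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 145--175.

\bibitem{KO} I. Kukavica and W.~S. O\.za\'nski, Exact boundary controllability of the 3D incompressible ideal MHD system, arXiv:2410.02588.

\bibitem{Liao} J. Liao, Global exact controllability of the viscous and resistive MHD system in a rectangle thanks to the lateral sides and to distributed phantom forces, \emph{ESAIM Control Optim. Calc. Var.} 30 (2024), Paper No. 67.

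\bibitem{LSZ} J. Liao, F. Sueur and P. Zhang, Global small-time approximate null and Lagrangian controllability of the viscous non-resistive MHD system in a 3D domain with Navier type boundary conditions, arXiv:2505.07366.

\bibitem{Marbach} F. Marbach, Small time global null controllability for a viscous Burgers' equation despite the presence of a boundary layer, \emph{J. Math. Pures Appl.} 102 (2014), 364--384.

\bibitem{NR} V. Nersesyan and M. Rissel, Localized and degenerate controls for the incompressible Navier--Stokes system, arXiv:2212.01221.

\bibitem{RisselIdeal} M. Rissel, Exact controllability of incompressible ideal magnetohydrodynamics in two dimensions, \emph{Pure Appl. Anal.} 7 (2025), 661--700.

\bibitem{RisselB} M. Rissel, Controllability of Boussinesq flows driven by finite-dimensional and physically localized forces, arXiv:2506.19764.

\bibitem{RW} M. Rissel and Y.-G. Wang, Small-time global approximate controllability for incompressible MHD with coupled Navier slip boundary conditions, arXiv:2203.10758.

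\bibitem{TY} Q. Tao and Y. Yang, Small-time global boundary controllability of chemotaxis--fluid systems under nonnegativity constraints, arXiv:2611.39578.

\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, Providence, RI, 2001.

\end{thebibliography}
\end{document}
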